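\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A criterion for extendability by continuity of valuations on convex polytopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\ch{{\cal H}}
\def\eps{\varepsilon}
\def\qed{ Q.E.D. }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
A continuous function on a partial flag manifold defines a valuation on convex
polytopes in $\RR^n$. Alesker showed that this valuation may have no continuous
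extension to convex bodies, and determined when it has one in $\RR^3$. We give
short proofs of his theorems. Attaching flat pyramids to the facets of a
polyhedral paraboloid shows that extendability forces a parallelogram law. This
gives an explicit counterexample, and a necessary and sufficient condition in
every dimension.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

This note gives simple proofs of the three main theorems of Alesker's paper
\cite{alesker} (Theorems 0.5, 0.7 and 0.10 there). They are restated below as
Theorems \ref{T:1}, \ref{T:2} and \ref{T:3}. The geometric part of all three
comes from one computation with a pyramid over a cube. The same computation
yields a complete criterion for extendability, Theorem \ref{T:criterion}.

Throughout, $V=\RR^n$ with its Euclidean metric, $n\geq3$ and $1\leq k\leq n-2$.
Let $Gr_k(V)$ be the Grassmannian, and let $G_k(V)$ consist of the pairs $(E,l)$
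with $E\in Gr_k(V)$ and $l$ a line in $E^\perp$. For a function $f$ on $G_k(V)$
and a unit vector $u\perp E$ we write $f(E,u)$ for $f(E,\RR u)$. Given a
continuous $f\colon G_k(V)\to\CC$ and a convex polytope $P$, put
\begin{equation}\label{E:phi}
\phi_f(P)=\sum_F\vol(F)\int_{\gamma_F}f(\bar F,u)\,du .
\end{equation}
Here $F$ runs over the $k$-faces of $P$, $\bar F\in Gr_k(V)$ is parallel to $F$,
$\gamma_F$ is the set of outer unit normals of $P$ at $F$, and $du$ is the
invariant probability measure on the unit sphere of $\bar F^\perp$. The
functional $\phi_f$ is translation invariant and $k$-homogeneous. It is a
valuation \cite{mcmullen}, that is,
$$\phi_f(P\cup P')=\phi_f(P)+\phi_f(P')-\phi_f(P\cap P')$$
whenever $P\cup P'$ is convex. For $f\equiv1$ it is the $k$-th intrinsic volume.

\begin{definition}
We call $f$ {\itshape extendable} if $\phi_f$ has an extension to all non-empty
convex compact sets which is continuous in the Hausdorff metric. The space of
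extendable $f\in C^\infty(G_k(V))$ is denoted by $\Xi$.
\end{definition}

\begin{theorem}\label{T:1}
There is an $O(n)$-finite, hence real analytic, function on $G_k(V)$ which is not
extendable. With $\pr_E$ the orthogonal projection to $E$, one can take
$$f(E,u)=|\pr_Ee_1|^2\,\bigl(1-|\pr_Ee_1|^2\bigr).$$
\end{theorem}

Let $Sf(E)$ be the mean of $f(E,u)$ over the unit vectors $u\perp E$.

\begin{theorem}\label{T:2}
If $2\leq k\leq n-2$, then $S(\Xi)$ lies in a closed proper subspace of
$C^\infty(Gr_k(V))$. Hence $\Xi$ lies in a closed proper subspace of
$C^\infty(G_k(V))$.
\end{theorem}

The third theorem involves the action of $GL(V)$. View $E^\perp$ as a subspace of
$V^*$, and let $M$ be the line bundle over $G_k(V)$ whose fiber at $(E,l)$
consists of the complex Lebesgue measures on $E\times T_l\PP(E^\perp)$. The metric
identifies $C^\infty(G_k(V),M)$ with $C^\infty(G_k(V))$. Then $S$ becomes
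integration over $\PP(E^\perp)$, so its kernel is $GL(V)$-invariant.

Let $\omega$ be a smooth translation invariant form of bidegree $(k,n-1-k)$ on
$V\times S^{n-1}$, twisted by the orientation of $V$, where $S^{n-1}$ is regarded
as the space of rays in $V^*$. Assume that $\omega$ is {\itshape even}, i.e.\
fixed by $-Id\in GL(V)$. Its restrictions to the submanifolds
$E\times(S^{n-1}\cap E^\perp)$ define a section $\ch\omega$ of $M$. This is the
map $\ch$ of \cite{alesker}. It involves no metric, so it commutes with $GL(V)$.
It is written out in (\ref{E:H}) below.

\begin{theorem}\label{T:3}
Let $n=3$, $k=1$. Then $\Xi$ is the image of $\ch$. It is a closed
$GL_3(\RR)$-invariant subspace of length two. The whole space
$C^\infty(G_1(V),M)$ has length three, and no two of its irreducible
subquotients are isomorphic.
\end{theorem}

\begin{definition}
We call $f$ {\itshape quadratic} if for each unit vector $u$ there is a quadratic
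form on $\wedge^ku^\perp$ whose value at a unit $k$-vector of $E$ is $f(E,u)$,
for all $E\in Gr_k(u^\perp)$.
\end{definition}

\begin{theorem}\label{T:criterion}
A continuous function on $G_k(V)$ is extendable if and only if it is quadratic.
Moreover $\Xi$ is the image of $\ch$ for all $n\geq 3$ and $1\leq k\leq n-2$.
\end{theorem}

\begin{remark}
(1) The proofs in \cite{alesker} rely on Klain's imbedding, the Irreducibility
Theorem, the range of the cosine transform, the Casselman--Wallach theorem,
Beilinson--Bernstein localization and perverse sheaves. None of these is used
here. Our proof of Theorem \ref{T:1} needs only (\ref{E:phi}) and the valuation
property. In \cite{alesker} the space $S(\Xi)$ is also identified with the range
of the cosine transform; we neither need nor reprove this supplement.

(2) Non-extendable functions were also obtained in
\cite{alesker-faifman,hhw,parapatits-wannerer}. The closest argument to ours is
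that of Hinderer, Hug and Weil \cite{hhw}. They take polytopes inscribed in a
paraboloid, introduced by Hug and Schneider \cite{hug-schneider}, and pass to a
weak limit of their flag measures. Using curvature measures they show that the
limit is not rotation invariant, so that some $f$ is not extendable. We borrow the
paraboloid from them, but perturb the polytopes facet by facet instead of rotating
them. The change of $\phi_f$ can then be computed for every $f$, and no limit
measure is needed. The sufficiency in Theorem \ref{T:criterion} is essentially
known from \cite{alesker,hhw}.

(3) For $f$ independent of $u$, a criterion by quadratic forms is due to Wannerer
\cite{wannerer}. His proof uses the Irreducibility Theorem and degenerating
simplices to reach, for $k=n-2$, an identity averaged over signs which is akin to
our $\Delta=0$. Knoerr \cite{knoerr} has a related description of measure valued
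functionals by differential forms.

(4) Testing continuity on many small copies of one perturbation is a classical
device of the calculus of variations \cite{morrey}. The composition series of the
principal series of $SL_3(\RR)$ can be found by other methods; see
\cite{buttcane-miller,hty}. We use a very simple case of Vogan's method
\cite{vogan} of controlling $K$-types by Lie algebra homology.
\end{remark}

Section \ref{S:pyramids} contains the geometric computation and the proof of
Theorem \ref{T:1}. Theorems \ref{T:criterion} and \ref{T:2} are deduced in Section
\ref{S:criterion}. Section \ref{S:background} states the standard facts on
representations which are used in Section \ref{S:3-1} to finish the proof of
Theorem \ref{T:3}.

\section{The obstruction to extendability.}\label{S:pyramids}

Put $d=n-1$. Fix a continuous $f$ and a unit vector $u$, and choose orthonormal
coordinates $(x,t)\in\RR^d\times\RR$ in which $u=(0,-1)$. For a simple $k$-vector
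$p\neq0$ of $\RR^d$ spanning $E$, set
$$q(p)=|p|^2f(E,u),\qquad q(0)=0.$$
Then $q$ is continuous and $q(\lambda p)=\lambda^2q(p)$ for real $\lambda$. For
$a_1,\dots,a_d\in\RR^d$ and $I\subset\{1,\dots,d\}$ write
$a_I=\bigwedge_{i\in I}a_i$, and define
$$\Delta(a)=\frac1k\sum_{|J|=k-1}\mathbb{E}\,
q\Bigl(a_J\wedge\sum_{i\notin J}\sigma_ia_i\Bigr)-\sum_{|I|=k}q(a_I),$$
where $\mathbb{E}$ is the mean over all signs $\sigma_i=\pm1$.

Consider a cube and a pyramid over it,
$$B=[-1,1]^d\times\{0\},\qquad C=\conv(B\cup\{u\}).$$
Fix a basis $a_i=Ae_i$ of $\RR^d$. For $y\in\RR^d$ and $\tau>0$ let
$$L_{y,\tau}(x,t)=(Ax,\ \tau t+\langle y,x\rangle).$$

\begin{lemma}\label{L:pyramid}
There is a constant $c=c(A,n,k)>0$ such that, as $(y,\tau)\to0$,
$$\phi_f(L_{y,\tau}C)-\phi_f(L_{y,\tau}B)=\tau^{d-k}\bigl(c\,\Delta(a)+o(1)\bigr).$$
\end{lemma}

{\bf Proof.} Write $L=L_{y,\tau}$. In (\ref{E:phi}) we may integrate over the
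normals which expose exactly $F$. A non-zero vector exposes the same face of $B$
and of $C$ unless it is a positive multiple of $(\eta,-1)$ with
$\sum|\eta_i|\leq1$. So all other normals cancel in the difference. If $(\eta,-1)$
exposes $F$, then $LF$ is exposed by $(A^{-T}(y+\tau\eta),-1)$.

Let $F$ be a $k$-face of $B$ or $C$ for which the set $\Gamma$ of such $\eta$ is
non-empty. Let $F'$ be its projection to $\RR^d$, and let $p$ be a unit $k$-vector
of $F'$. The set $\Gamma$ is parallel to the orthogonal complement of $F'$ in
$\RR^d$. By the identity $*(Ap)=(\det A)A^{-T}(*p)$, the map $A^{-T}$ multiplies
its $(d-k)$-volume by $|Ap|/|\det A|$. Radial projection of the hyperplane $t=-1$
to the sphere has isometric differential at $u$. Hence the unit normals of $LF$
coming from $\Gamma$ tend to $u$ and fill a set of volume
$$\tau^{d-k}\bigl(|Ap|\vol(\Gamma)/|\det A|+o(1)\bigr).$$
Also $LF$ tends to $AF'$, which has volume $|Ap|\vol(F')$. Thus, up to a positive
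factor depending only on $A,n,k$, the face $F$ contributes
\begin{equation}\label{E:face}
\tau^{d-k}\bigl(\vol(F')\vol(\Gamma)\,q(Ap)+o(1)\bigr).
\end{equation}
It remains to list the faces. Put $c_0=2^d/(d-k)!$.

The $k$-faces of $B$ parallel to $e_I$ have volume $2^k$. Up to a null set, their
sets $\Gamma$ tile a cross-polytope of volume $2^{d-k}/(d-k)!$. Their leading
coefficients in (\ref{E:face}) add up to $c_0\,q(a_I)$.

The relevant $k$-faces of $C$ join the apex to a face
$\{x_i=\sigma_i,\ i\notin J\}$ of $B$ with $|J|=k-1$. Put $m=d-k+1$. Then
$\Gamma$ is the open simplex with the $m$ vertices $\sigma_ie_i$, $i\notin J$, and
$$\vol(F')=\frac{2^{k-1}\sqrt m}{k},\qquad \vol(\Gamma)=\frac{\sqrt m}{(d-k)!},
\qquad p=\frac1{\sqrt m}\,e_J\wedge\sum_{i\notin J}\sigma_ie_i .$$
The sum over the $2^m$ choices of signs is
$\frac{c_0}{k}\,\mathbb{E}\,q(a_J\wedge\sum_{i\notin J}\sigma_ia_i)$. \qed

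\begin{proposition}\label{P:delta}
If $f$ is extendable, then $\Delta(a)=0$ for every basis $a_1,\dots,a_d$.
\end{proposition}

{\bf Proof.} For $z\in2\ZZ^d$ consider the affine function
$\psi_z(x)=\frac12(|x|^2-|x-z|^2)$. The convex function $\psi=\max_z\psi_z$ equals
$\psi_z$ on the cube $z+[-1,1]^d$. So the polytope
$$P_N=\{(x,t)\mid x\in[-1,2N-1]^d,\ \psi(x)\leq t\leq2dN^2\}$$
has $N^d$ lower facets $T_zB$, where $z\in\{0,2,\dots,2N-2\}^d$ and
$$T_z(x,t)=(x+z,\ t+\psi_z(x+z)).$$
Attach the pyramids $T_zC$ to these facets one at a time, and call the result
$P_N'$. The union is convex at every step. Indeed, attaching $T_zC$ adds the convex
function $|x-z|_\infty-1$ to $\psi$ on one cube. The normal derivative of $\psi$
jumps by $2$ across a wall between two cubes, and each of the two adjacent
pyramids lowers this jump by $1$.

Fix $\delta>0$ and let $g_N(x,t)=(Ax/N,\ \delta t/N^2)$. The linear part of
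$g_NT_z$ is $N^{-1}L_{\delta z/N,\,\delta/N}$. The valuation property gives
$$\phi_f(g_NP_N')-\phi_f(g_NP_N)=N^{-k}\sum_z
\bigl(\phi_f(L_{\delta z/N,\,\delta/N}C)-\phi_f(L_{\delta z/N,\,\delta/N}B)\bigr).$$
There are $N^d$ terms, and $|\delta z/N|_\infty\leq2\delta$. By Lemma
\ref{L:pyramid},
$$\bigl|\phi_f(g_NP_N')-\phi_f(g_NP_N)-\delta^{d-k}c\,\Delta(a)\bigr|
\leq\delta^{d-k}\eps(\delta),$$
where $\eps(\delta)$ is independent of $N$ and tends to $0$ with $\delta$.

The lower boundaries of $P_N$ and $P_N'$ differ from $|x|^2/2$ by at most $d/2+1$.
So, as $N\to\infty$, both $g_NP_N$ and $g_NP_N'$ converge to
$$\{(Ax,t)\mid x\in[0,2]^d,\ \delta|x|^2/2\leq t\leq2d\delta\}.$$
Since $f$ is extendable, we get $|c\,\Delta(a)|\leq\eps(\delta)$. Now let
$\delta\to0$. \qed

\hfill

{\bf Proof of Theorem \ref{T:1}.} The function $f$ in the statement is a polynomial
in the entries of $\pr_E$, so it is $O(n)$-finite. Take $u=-e_n$ and $a_i=e_i$.
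Then all $q(a_I)$ vanish, and the other terms of $\Delta(a)$ are non-negative. The
terms with $1\notin J$ are positive, since there $|\pr_Ee_1|^2=1/(n-k)\in(0,1)$.
Hence $\Delta(a)>0$, and $f$ is not extendable. \qed

\section{Proof of the criterion and of Theorem \ref{T:2}.}\label{S:criterion}

We use two classical facts. A continuous function on $\RR^d$ which satisfies the
parallelogram law is a quadratic form \cite{jordan-neumann}. A polynomial on
$d\times k$ matrices which is invariant under right multiplication by $SL_k(\RR)$
is a polynomial in the $k\times k$ minors \cite[Chapter II]{weyl}.

\begin{lemma}\label{L:quadratic}
If $\Delta(a)=0$ for all bases, then $q$ is the restriction of a quadratic form on
$\wedge^k\RR^d$.
\end{lemma}

{\bf Proof.} By continuity $\Delta(a)=0$ for arbitrary $a_1,\dots,a_d$. Take
$a_i=0$ for $i>k+1$, and let $b_i$ be the wedge product of $a_1,\dots,a_{k+1}$ with
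$a_i$ omitted. All linear combinations of the $b_i$ are simple, and the equation
$2k\Delta(a)=0$ reads
$$\sum_{i<j}D(b_i,b_j)=0,\qquad D(b,b'):=q(b+b')+q(b-b')-2q(b)-2q(b').$$
Multiply $a_1$ and $a_2$ by $\lambda$. This multiplies $b_1,b_2$ by $\lambda$ and
the other $b_i$ by $\lambda^2$. Divide the equation by $\lambda^2$ and let
$\lambda\to0$. Since $D(b,0)=0$, we obtain $D(b_1,b_2)=0$. This is the
parallelogram law for $x\mapsto q(x\wedge a_3\wedge\dots\wedge a_{k+1})$.

Thus $q(x_1\wedge\dots\wedge x_k)$ is a quadratic form in each $x_i$ separately,
hence a homogeneous polynomial of degree $2k$. It is $SL_k(\RR)$-invariant, so it
is a quadratic form in the minors. \qed

\hfill

Next we write out $\ch$. A form $\omega$ as in the introduction is a smooth family
of bilinear forms $\omega_u$ on $\wedge^kV\times\wedge^{d-k}u^\perp$, and evenness
means $\omega_{-u}=-\omega_u$. Let $*_u$ be the Hodge star of the hyperplane
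$u^\perp$ oriented by $u$. If $p$ is a unit $k$-vector of $E$, then
\begin{equation}\label{E:H}
\ch\omega(E,u)=\vol(S^{d-k})\,\omega_u(p,*_up).
\end{equation}
The normal cycle $N(K)$ of a convex compact set $K$ consists of the pairs $(x,u)$
with $u$ an outer unit normal of $K$ at $x$. We use, as \cite{alesker} does, the
standard fact that $\int_{N(K)}\omega$ is continuous in $K$ for every smooth form
$\omega$ \cite[Section 2.1]{alesker-fu}.

\hfill

{\bf Proof of Theorem \ref{T:criterion}.} An extendable function is quadratic by
Proposition \ref{P:delta} and Lemma \ref{L:quadratic}, since $u$ was arbitrary.

A smooth quadratic $f$ lies in the image of $\ch$. Indeed, $*_u$ is an
isomorphism, so for each $u$ formula (\ref{E:H}) maps the bilinear forms onto the
quadratic functions on $Gr_k(u^\perp)$. This is an $SO(n)$-equivariant surjection
of vector bundles of finite rank over the sphere, so $f$ lifts to a smooth family
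$\omega_u$. As $*_{-u}=-*_u$ and $f$ is even, the even family
$(\omega_u-\omega_{-u})/2$ is also a lift.

Each $\ch\omega$ is extendable. Indeed, for a polytope $P$ the cycle $N(P)$ is the
union of the sets $F\times\gamma_F$ over the faces $F$. By bidegree only the
$k$-faces contribute to $\int_{N(P)}\omega$, so this integral equals
$\phi_{\ch\omega}(P)$.

Finally, let $f$ be quadratic and merely continuous. Convolution on $SO(n)$ gives
smooth quadratic $f_j$ tending to $f$ uniformly. We have
$|\phi_{f_j}-\phi_f|\leq\|f_j-f\|_\infty\,\phi_1$, and the intrinsic volume
$\phi_1$ is bounded on the convex subsets of any ball. So the extensions of the
$\phi_{f_j}$ converge locally uniformly to an extension of $\phi_f$. \qed

\hfill

{\bf Proof of Theorem \ref{T:2}.} Extend the scalar product bilinearly to $\CC^n$.
Put $w_1=e_1+ie_2$, $w_2=e_3+ie_4$, and
$$h(E)=\Bigl(\det\bigl(\langle\pr_Ew_r,w_s\rangle\bigr)_{r,s=1,2}\Bigr)^2 .$$
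(This is one of the highest weight vectors of Strichartz \cite{strichartz}.) Since
$2\leq k\leq n-2$, some $E$ contains $e_1,e_3$ and is orthogonal to $e_2,e_4$.
There $h(E)=1$, so $h\not\equiv0$. The group $U(2)$ of $\CC^2=\RR^4\subset V$
preserves the complex span of $w_1,w_2$, and $h(gE)=(\det g)^4h(E)$ for
$g\in U(2)$.

Let $f\in\Xi$ and fix $u$. Choose a complex line in $\CC^2$ orthogonal to $u$. Let
$g_\theta$ rotate it through the angle $\theta$ and fix its orthogonal complement.
Then $g_\theta u=u$ and $h(g_\theta E)=e^{4i\theta}h(E)$. On $\wedge^kV$ the matrix
entries of $g_\theta$ are combinations of $1,\cos\theta,\sin\theta$. Since $f$ is
quadratic, $f(g_\theta E,u)$ is a trigonometric polynomial of degree at most $2$.
Averaging over $\theta$ therefore gives $\int_{Gr_k(u^\perp)}h(E)f(E,u)\,dE=0$.
Integrating over $u$, we get
$$\int_{Gr_k(V)}h(E)\,Sf(E)\,dE=0.$$
So $S(\Xi)$ lies in a closed hyperplane. So does $\Xi$, because $S$ is continuous
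and onto. \qed

\section{Background from representation theory.}\label{S:background}

From now on $n=3$, $k=1$ and $\mathfrak g=\mathfrak{sl}_3(\CC)$. Let $V_\ell$ be the
irreducible representation of $SO(3)$ of dimension $2\ell+1$.

Let $I(s,t)$ be the space of smooth functions on
$\{(v,\xi)\mid v,\xi\in\RR^3\setminus\{0\},\ v\perp\xi\}$ such that
$$f(\alpha v,\beta\xi)=|\alpha|^s|\beta|^tf(v,\xi)\qquad(\alpha,\beta\in\RR^*).$$
With the action $(gf)(v,\xi)=f(g^{-1}v,g^T\xi)$ it is a principal series
representation of $SL_3(\RR)$. We specify its elements by their values on
orthonormal pairs. The following facts are standard; see \cite[Chapters VII,
VIII]{knapp}.

(a) The $SO(3)$-finite vectors of a closed invariant subspace are dense in it and
form a $\mathfrak g$-module. Hence a subquotient of $I(s,t)$ is irreducible if its
$\mathfrak g$-module of $SO(3)$-finite vectors is irreducible.

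(b) $I(-2,-2)$ is the space of smooth densities on the flag manifold. Hence
integration of the product over orthonormal pairs is an invariant pairing between
$I(s,t)$ and $I(-2-s,-2-t)$.

(c) $I(s,t)$ has infinitesimal character $(t+1,0,-s-1)$, a triple defined up to
permutation and addition of a constant. The trivial representation has
infinitesimal character $(1,0,-1)$.

We also need a general lemma on the homology $H_*(\mathfrak u,W)$ of the standard
complex $\wedge^\bullet\mathfrak u\otimes W$.

\begin{lemma}[Casselman--Osborne \cite{casselman-osborne}]\label{L:CO}
Let $\mathfrak h\oplus\mathfrak u$ be a Borel subalgebra of $\mathfrak g$, and let
$\rho$ be half the sum of the roots of $\mathfrak h$ in $\mathfrak u$. If a
$\mathfrak g$-module $W$ has infinitesimal character $\lambda$, then every weight
of $\mathfrak h$ in $H_*(\mathfrak u,W)$ equals $w\lambda+\rho$ for some $w$ in the
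Weyl group.
\end{lemma}

The reason is short. A central element of $U(\mathfrak g)$ is congruent modulo
$\mathfrak uU(\mathfrak g)$ to its Harish-Chandra projection in $U(\mathfrak h)$.
So the two act alike on $W/\mathfrak uW$ for every $W$, and hence, through a free
resolution, on all the homology.

\section{The case of dimension three.}\label{S:3-1}

By Theorem \ref{T:criterion}, $\Xi$ is the image of $\ch$, hence invariant. It is
closed because being quadratic is a closed condition. Put $Z=\Xi\cap\ker S$. Theorem
\ref{T:3} now follows from the next statement.

\begin{proposition}\label{P:series}
The representations $Z$, $\Xi/Z$ and $C^\infty(G_1(V),M)/\Xi$ are irreducible.
Their smallest $SO(3)$-types are $V_2$, $V_0$ and $V_4$ respectively.
\end{proposition}

It suffices to prove this for $SL_3(\RR)$. The volume form gives
$\wedge^2E^\perp\simeq E$, and so
$T_l\PP(E^\perp)=Hom(l,E^\perp/l)\simeq E\otimes(l^*)^{\otimes2}$. Hence
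$$C^\infty(G_1(V),M)=I:=I(2,-2),$$
with infinitesimal character $\lambda=(-1,0,-3)$. By (a) we may replace all spaces
by their $SO(3)$-finite vectors. Write $m_\ell(W)$ for the multiplicity of $V_\ell$
in $W$.

The elements of $I$ are functions on $SO(3)$ invariant under its four diagonal
matrices. By the Peter--Weyl theorem, $m_\ell(I)$ is the dimension of the space of
vectors in $V_\ell$ fixed by these matrices. Decompose $V_\ell$ into weights for
the rotations about $\xi$. Each pair of even weights $\pm j$ with $0<j\leq\ell$
gives one fixed vector, and the weight $0$ gives one exactly when $\ell$ is even.
The quadratic functions are those with weights $0,\pm2$ only. Thus, for
$\ell=0,1,2,\dots$,
\begin{equation}\label{E:types}
m_\ell(\Xi)=1,0,2,1,2,1,\dots,\qquad m_\ell(I/\Xi)=0,0,0,0,1,1,2,2,\dots
\end{equation}

\begin{lemma}\label{L:recurrence}
For any subquotient $W$ of $I$, the difference $m_\ell(W)-m_{\ell-2}(W)$ is the same
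for all $\ell\geq4$. In particular, it is zero if the multiplicities are bounded.
\end{lemma}

{\bf Proof.} Choose $H\in\mathfrak{so}_3(\CC)$ with eigenvalues $1,0,-1$. Let
$\mathfrak h$ be its centralizer in $\mathfrak g$, and let $\mathfrak u$ be the sum
of the positive eigenspaces of $ad\,H$. Then $\mathfrak u$ has a basis
$e,\ x,\ y=[e,x]$ of $H$-weights $1,1,2$, where $e$ is the raising operator of
$\mathfrak{so}_3(\CC)$. Let $W_j\subset W$ be the subspace of $H$-weight $j$. For
$j\geq0$ the map $e\colon W_j\to W_{j+1}$ is onto, and its kernel has dimension
$m_j=m_j(W)$.

Let $\ell\geq5$, and consider the part of $H$-weight $\ell+1$ of the complex
$\wedge^\bullet\mathfrak u\otimes W$. It has an increasing filtration whose
successive quotients are the two-term complexes
$$(e\wedge\zeta)\otimes W_{\ell-r}\overset{\pm e}{\longrightarrow}
\zeta\otimes W_{\ell-r+1},$$
where $\zeta=1,\ y,\ x,\ x\wedge y$ in this order, and $r=0,2,1,3$ is the weight of
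$\zeta$. So its homology is finite dimensional, with Euler characteristic
$$-m_\ell+m_{\ell-2}+m_{\ell-1}-m_{\ell-3}.$$
On the other hand $(w\lambda+\rho)(H)\leq3+2<\ell+1$ for all $w$. By Lemma
\ref{L:CO} this homology vanishes. Hence
$m_\ell-m_{\ell-2}=m_{\ell-1}-m_{\ell-3}$. \qed

\hfill

For a symmetric matrix $Q$ write $Q(v)=\langle Qv,v\rangle$. By (\ref{E:types}),
each $I(s,t)$ contains $V_3$ once and does not contain $V_1$.

\begin{lemma}\label{L:link}
Suppose that a submodule of $I(s,t)$ contains $f_Q=aQ(v)+bQ(\xi)$ for all traceless
symmetric $Q$. If $at+bs\neq0$, then it contains $V_3$.
\end{lemma}

{\bf Proof.} The homogeneous extension of $f_Q$ is
$aQ(v)|v|^{s-2}|\xi|^t+bQ(\xi)|v|^s|\xi|^{t-2}$. Differentiating, we find for a
traceless symmetric $Y$, on orthonormal pairs,
\begin{align*}
-Yf_Q={}&a\bigl(2\langle Qv,Yv\rangle+(s-2)Q(v)Y(v)-tQ(v)Y(\xi)\bigr)\\
&-b\bigl(2\langle Q\xi,Y\xi\rangle+(t-2)Q(\xi)Y(\xi)-sQ(\xi)Y(v)\bigr).
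\end{align*}
Therefore
$$Qf_Y-Yf_Q=(at+bs)\bigl(Y(v)Q(\xi)-Q(v)Y(\xi)\bigr).$$
These functions span a non-zero quotient of $\wedge^2V_2=V_1\oplus V_3$, which must
be $V_3$. \qed

\hfill

{\bf Proof of Proposition \ref{P:series}.} By (\ref{E:types}) and Lemma
\ref{L:recurrence}, a subquotient of $I/\Xi$ not containing $V_4$ is zero. Since
$V_4$ occurs once, $I/\Xi$ is irreducible.

The map $S$ imbeds $\Xi/Z$ into the functions on $\RR\PP^2$, whose types are
$V_0,V_2,V_4,\dots$, each occurring once. The image contains $V_0$, as $S1=1$. By
Lemma \ref{L:recurrence}, a non-zero subquotient of $\Xi/Z$ either contains all of
$V_2,V_4,\dots$ or is the trivial representation. The latter is excluded by (c).
So $\Xi/Z$ is irreducible, with types $V_0,V_2,V_4,\dots$.

By (\ref{E:types}), the types of $Z$ are then $V_2,V_3,V_4,\dots$, each occurring
once. By Lemma \ref{L:recurrence}, a proper non-zero submodule $W\subset Z$ is
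either the sum of the even types or the sum of the odd types. For traceless $Q$ the
mean of $Q(\xi)$ over unit $\xi\perp v$ is $-Q(v)/2$, so the copy of $V_2$ in $Z$
consists of the functions $Q(v)+2Q(\xi)$. In the even case, Lemma \ref{L:link}
applies with $at+bs=2$ and gives $V_3\subset W$, a contradiction.

In the odd case, consider the annihilator of $W$ in $I(-4,0)$. It is a submodule by
(b), and it contains the functions $Q(\xi)$, since they are of type $V_2$. Now
$at+bs=-4$, so it contains $V_3$. This is impossible, because $V_3\subset W$ and the
pairing is non-degenerate on $V_3$. Hence $Z$ is irreducible. \qed

\end{document}
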